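# Learning to sample a spin glass below its critical temperature via diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diffusion models are often proposed as samplers for Markov random fields at low temperature, where Markov chains are slow. We study the Sherrington–Kirkpatrick (SK) model on $D$ spins. Once the inverse temperature $\beta$ exceeds $1$, no stable algorithm can sample this model from its couplings alone, even in normalized Wasserstein distance. We show that a number of training samples independent of $D$ removes this barrier. For every $\beta\le\sqrt2$ and $\varepsilon>0$, we construct a sampler that runs in time $O(D^2)$ and has Wasserstein error at most $\varepsilon$. At every $\beta$, the same guarantee holds for completing a prompt that reveals a positive fraction of the spins, and discrete diffusion with uniform noising attains Kullback–Leibler divergence at most $\varepsilon D$. The main tool is a *planting decomposition*: given samples from one pure state, the coupling matrix is a spiked Gaussian matrix plus an error of bounded Frobenius norm. Wasserstein sampling without a prompt remains open for $\beta>\sqrt2$.

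## 1. Introduction

Diffusion models (Sohl-Dickstein et al., 2015; Ho et al., 2020) generate data by reversing a noising process. Their discrete versions (Austin et al., 2021; Campbell et al., 2022; Lou et al., 2024) are now standard tools for categorical data. Kumar and Deb (2026) proved that discrete diffusion learns a Markov random field of order $d$ on $[S]^D$ at the rate $\widetilde O(S^d/n)$. Their score network has few parameters, but its width is exponential in $D$.

No efficient method can work for all fields. Under a cryptographic assumption, Risteski and Vuong (2026) construct Ising models that cannot be sampled efficiently, even given the parameters and polynomially many observations. The question that remains is whether training data help on *natural* fields that resist sampling from their parameters.

We study this question for the standard example of such a field. Let $J$ be a GOE matrix: it is symmetric, with independent $N(0,1/D)$ entries above the diagonal and $N(0,2/D)$ entries on it. Given $J$, we observe

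$$
\mathbf x^{(1)},\dots,\mathbf x^{(n)}\overset{\text{i.i.d.}}{\sim}q^\star,\qquad q^\star(\mathbf x)\propto\exp\Big(\frac\beta2\,\mathbf x^\top J\mathbf x\Big),\quad \mathbf x\in\{\pm1\}^D .
$$

This is the SK model. Efficient samplers are known for $\beta\le1$. For $\beta>1$ the model breaks replica symmetry, which means that its mass splits among many macroscopically different pure states. These states change chaotically with $J$. El Alaoui, Montanari and Sellke (2022) deduced that no algorithm whose output is stable under small perturbations of $J$ can sample $q^\star$.

A few observations locate the pure states. The difficulty is to generate new configurations inside a state. The analysis of diffusion samplers at high temperature replaces $J$ by a spiked Gaussian matrix, and this replacement fails for $\beta>1$. Pure states are also expected to be only marginally stable, so the usual convexity arguments are unavailable.

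Our main observation is that the spiked model can be recovered inside a state. If $\mathbf X^1,\dots,\mathbf X^r$ are drawn from one state with mean $\mathbf m$, then, up to rounding $\mathbf m$,

$$
J=\underbrace{W}_{\text{independent GOE}}+\underbrace{\frac\beta D\sum_{a=1}^r(\mathbf X^a-\mathbf m)(\mathbf X^a-\mathbf m)^\top}_{\text{spikes}}+\underbrace{E}_{\text{error}},\qquad \mathbb E\|E\|_F^2\lesssim\log r .
$$

The error is shared among $r$ nearly orthogonal directions, so it barely affects a typical one.

### 1.1 Contributions

1. *Sampling beyond the phase transition.* For $\beta\le\sqrt2$, a constant number of observations and $O(D^2)$ operations suffice to sample $q^\star$ within any fixed normalized Wasserstein distance (Theorem 1). To our knowledge, this is the first efficient Wasserstein sampler for the SK model at any $\beta>1$. For stable algorithms the observations are necessary.

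2. *Two guarantees at every temperature.* For all $\beta$, we complete random prompts in Wasserstein distance (Theorem 2), and uniform discrete diffusion attains $\mathrm{KL}(q^\star\|\hat q)\le\varepsilon D$ (Theorem 3). With polynomially many observations, $J$ need not be known (Corollary 1).

3. *A planting decomposition.* Proposition 1 holds for the unperturbed SK model at every $\beta$. Its proof uses neither the Parisi formula nor ultrametricity. It implies that weight-sharing networks of constant depth are asymptotically Bayes-optimal denoisers (Proposition 2).

4. *A criterion at marginal stability.* We reduce Wasserstein sampling to uniqueness for a scalar differential inequality, and give an explicit sufficient condition (Proposition 3).

The results are asymptotic. The networks and the sample size depend only on $\beta$, $\varepsilon$ and, for prompts, the revealed fraction. They are obtained by compactness, and we do not bound them. We make no claim in total variation.

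### 1.2 Literature review

For the SK model without data, El Alaoui, Montanari and Sellke (2022) gave a Wasserstein sampler for $\beta<1/2$, and Celentano (2024) extended it to $\beta<1$. Total variation guarantees now cover $\beta<1$; see Lee, Sandhu and Shi (2026), Hou, Liu and Yu (2026), and Du, Huang, Mohanty and Rajaraman (2026). Mixing is also polynomial at $\beta=1$ (OpenAI, 2026). Lopatto (2026) proved full replica symmetry breaking for every $\beta>1$. Ghio et al. (2024) use statistical physics to predict when diffusions can sample spin glasses.

On the learning side, Chandrasekaran and Klivans (2025) recover $J$ in polynomial time at every fixed $\beta$. Koehler, Lee and Vuong (2025) show that Markov chains started from data sample mixtures of a few rapidly mixing components. Such a decomposition is not known for the SK model at $\beta>1$. Mei and Wu (2023) approximate Ising scores by unrolled variational inference, with applications at high temperature.

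Our proofs build on several known ideas.

- The pinning lemma is due to Montanari (2008) and Raghavendra and Tan (2012).
- For the cavity method see Talagrand (2011). Pure states of generic models are described by the Thouless–Anderson–Palmer (TAP) theory of Auffinger and Jagannath (2019) and Chen, Panchenko and Subag (2023). The use of many replicas in one state follows Subag (2018).
- Comparing an entropy with the area under an error curve follows Deshpande, Abbe and Montanari (2017).
- State evolution is due to Bolthausen (2014) and Bayati and Montanari (2011).
- Nam, Sly and Zhang (2022) obtain an Ising measure on a tree as a function of the noise driving a localization process. Proposition 3 has the same aim.

### 1.3 Organization

Section 2 defines the error criteria, the pinned states and the networks. Section 3 describes the samplers. Section 4 states the results and outlines the argument. The proofs are in the appendices.

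### 1.4 Notation

Inner products on $\mathbb R^D$ are normalized: $\langle\mathbf u,\mathbf v\rangle=D^{-1}\mathbf u^\top\mathbf v$ and $|\mathbf u|^2=\langle\mathbf u,\mathbf u\rangle$. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. For scalar random variables, $\|\cdot\|$ is the $L^2$ norm. We write $\mathsf h(m)$ for the entropy of a spin with mean $m$, and $d$ for the $1$-Wasserstein distance between laws on $[-1,1]$. Constants $C$ never depend on $D$, $n$ or $r$. All limits are taken as $n\to\infty$ with $D\ge n$, with no other relation between the two. We use freely that $\|J\|\le3$ with probability tending to one.

## 2. Problem formulation

### 2.1 Error criteria

The learner receives $\beta$, $J$ and the observations. It returns a sampler, whose law conditional on these inputs is $\hat q$. We measure the error by $D^{-1}\mathrm{KL}(q^\star\|\hat q)$ or by

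$$
W_2(q^\star,\hat q)^2=\inf\big\{\mathbb E|\mathbf X-\hat{\mathbf X}|^2:\ \mathbf X\sim q^\star,\ \hat{\mathbf X}\sim\hat q\big\}.
$$

**Remark 1 (Copying the data fails).** If $\|J\|\le3$, then for every $\mathbf x$ at least half of the coordinates satisfy $|(J\mathbf x)_i|\le5$. Flipping $\delta D$ of them lowers $\log q^\star$ by at most $16\beta\delta D$, and there are at least $(2\delta)^{-\delta D}$ ways to do so. Taking $\delta$ small gives $\max q^\star\le e^{-cD}$. Hence every law supported on $e^{o(D)}$ points stays at $W_2$ distance bounded away from zero.

### 2.2 Pinned states

Let $K=\lfloor\frac12\log_2n\rfloor$. Draw $k$ uniformly from $\{1,\dots,K\}$ and, independently, $\mathbf X\sim q^\star$. Let $\mathcal A$ be the $\sigma$-field generated by $J$, $k$ and $X_1,\dots,X_k$. The *pinned state* $\nu$ is the law of $\mathbf X$ given $\mathcal A$. It serves as our notion of a pure state. Its mean is $\mathbf m$, and $\rho_D$ is the empirical law of the coordinates of $\mathbf m$. For a random vector $\mathbf f$, put

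$$
\|\mathbf f\|_D^2=\mathbb E\big[\,|\mathbf f|^2\mid\mathcal A\big].
$$

### 2.3 Weight-sharing networks

A *network* maps finitely many vectors in $\mathbb R^D$ to one vector in finitely many steps. Each step either multiplies an earlier vector by $J$, or applies one ReLU network to every coordinate of some earlier vectors. Its description does not depend on $D$, and an evaluation costs $O(D^2)$ arithmetic operations. When $\|J\|\le3$, it is Lipschitz in its inputs with a constant independent of $D$.

## 3. Method

### 3.1 Estimating the pinned state

For $k\le K$ and $z\in\{\pm1\}^k$, let $n_z$ be the number of observations that begin with $z$. Let $\hat{\mathbf m}_z$ be their average, or zero if $n_z=0$. Each sampler starts by drawing $k$ uniformly and then drawing $z$ with probability $\hat w_z=(n_z+1)/(n+2^k)$.

The sampler carries a finite table. Entry $j$ consists of a law $\rho^j$ on $[-1,1]$, a radius $\delta_j$ and some networks. The sampler uses the first entry for which $\rho^j$ is within $\delta_j/2$ of the empirical law of $\hat{\mathbf m}_z$. If there is none, it uses the first entry.

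### 3.2 Sampling

**Algorithm 1 (Gaussian noising).** Draw independent standard Gaussian vectors $\mathbf G=(\mathbf G_1,\dots,\mathbf G_l)$. Return the coordinatewise sign of $\Phi(\hat{\mathbf m}_z,\mathbf G)$, where $\Phi$ is the selected network.

The network $\Phi$ approximates the map from the driving Brownian motion of the reverse diffusion to its endpoint.

A *prompt* $\mathbf Y^0$ reveals each coordinate of a fresh draw from $q^\star$ independently with probability $p$, and is zero elsewhere. Given a prompt, we pin $k$ randomly chosen revealed coordinates in place of the first $k$, and read $z$ from the prompt. We also pass $\mathbf Y^0$ to $\Phi$. If fewer than $k$ coordinates are revealed, the output is arbitrary.

Under *uniform noising*, each spin is resampled at rate one, so the noised vector $\mathbf Y$ at time $t$ has conditional mean $e^{-t}\mathbf X$. The score, which is the ratio of noised probabilities when spin $i$ is flipped, equals $\cosh2\ell-\sinh(2\ell)\,Y_i\,\mathbb E[X_i\mid\mathcal A,\mathbf Y]$ with $\tanh\ell=e^{-t}$. Approximating the score is therefore the same as denoising.

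**Algorithm 2 (Uniform noising).** Fix a grid $0=t_0<\dots<t_M$ and $\eta\in(0,1)$. Draw $\mathbf Y^{(M)}$ uniformly. For $j=M,\dots,1$:

1. Compute $\Phi_j(\hat{\mathbf m}_z,\mathbf Y^{(j)})$, clip it to $[-1,1]^D$, and multiply it by $1-\eta$.
2. Draw independent spins $\tilde X_i$ with these means.
3. Draw each $Y^{(j-1)}_i$ from the one-spin noising process at time $t_{j-1}$, conditioned on the values $\tilde X_i$ at time $0$ and $Y_i^{(j)}$ at time $t_j$.

Return $\mathbf Y^{(0)}$.

## 4. Theoretical results

### 4.1 The planting decomposition

For a law $\rho$ on $[-1,1]$, the *scalar model* consists of $m\sim\rho$ and a spin $X$ with conditional mean $m$. Put $a=\operatorname{artanh}m$ and $\chi=1-m^2$.

**Definition 1.** Let $\mathcal U$ be the set of $\rho$ for which the measure $\mathbb P(a\in da)/\cosh a$ on $\mathbb R$ is symmetric unimodal, that is, a mixture of uniform laws on intervals $[-L,L]$ with $L\ge0$. Atoms of $\rho$ at $\pm1$ are allowed. Let $\mathcal R$ be the set of $\rho\in\mathcal U$ that satisfy Plefka's stability condition

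$$
\beta^2\,\mathbb E\chi^2\le1 .
$$

Both sets are compact under $d$. We call $\rho$ *marginal* if equality holds.

**Proposition 1 (Planting decomposition).** Let $\beta>0$.

(i) $d(\rho_D,\mathcal R)\to0$ in probability.

(ii) Fix $r\ge2$, and let $\mathbf X^1,\dots,\mathbf X^r$ be independent draws from $\nu$. Let $\bar{\mathbf m}$ be $\mathbf m$ rounded to the grid $\{j/r:|j|<r\}$, and put $\mathbf U^a=\mathbf X^a-\bar{\mathbf m}$. On an enlarged probability space,

$$
J=W+\frac\beta D\sum_{a=1}^r\mathbf U^a(\mathbf U^a)^\top+E,\qquad\limsup\mathbb E\|E\|_F^2\le C\log r,
$$

where $W$ is a GOE matrix independent of $(\bar{\mathbf m},\mathbf X^1,\dots,\mathbf X^r)$.

### 4.2 Score approximation

The law $\rho_D$ is random, so we state approximation results locally. Fix $\rho\in\mathcal R$. For an $\mathcal A$-measurable variable $\zeta$, write $\zeta\preceq c$ if for every $\varepsilon>0$ there is $\delta>0$ such that

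$$
\mathbb P\big(d(\rho_D,\rho)\le\delta,\ \zeta>c+\varepsilon\big)\to0 .
$$

**Proposition 2 (Denoising).** Let $\rho\in\mathcal R$, and let $\mathbf Y$ be $\mathbf X$ after uniform noising for a time $t>0$. For every $\varepsilon>0$ there is a network $\Phi$ with

$$
\big\|\Phi(\mathbf m,\mathbf Y)-\mathbb E[\mathbf X\mid\mathcal A,\mathbf Y]\big\|_D\preceq\varepsilon .
$$

**Proposition 3 (Generation from noise).** Let $\rho\in\mathcal R$, and let $\mathbf Y^0$ be a prompt drawn from $\mathbf X$ with $p\in[0,1)$. If $p=0$ and $\rho$ is marginal, assume that

$$
\mathbb E[m^2\chi^2]<\tfrac15\,\mathbb E\chi^2 . \tag{1}
$$

For every $\varepsilon>0$ there are a network $\Phi$ and independent standard Gaussian vectors $\mathbf G=(\mathbf G_1,\dots,\mathbf G_l)$, jointly defined with $\mathbf X$ and independent of $(\mathcal A,\mathbf Y^0)$, such that

$$
\|\Phi(\mathbf m,\mathbf Y^0,\mathbf G)-\mathbf X\|_D\preceq\varepsilon .
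$$

### 4.3 Proof technique

**Entropy in two ways.** Removing one spin shows that $\rho_D$ approaches $\mathcal U$. It also determines the optimal denoising error for every noise channel. Integrating over erasure rates shows that the entropy of $\nu$ is at least the TAP value, and is strictly larger if Plefka's condition fails.

On the other hand, the relative entropy of $J$ with respect to the spiked model is nonnegative. This gives the opposite inequality. So equality holds, the relative entropy is $O(D\log r)$, and Talagrand's transport inequality gives the decomposition.

**A limiting operator.** The decomposition lets us follow any network that multiplies $J$ only by vectors with mean zero in $\nu$. In the limit, $J$ becomes an operator on a space of scalar random variables. The variables that networks can compute then form the $L^2$ space of a $\sigma$-field.

**From denoising to sampling.** We observe $\mathbf X$ in Gaussian noise and form the innovation process, which is a Brownian motion independent of $J$. It suffices to show that, in the limit, $X$ is measurable with respect to the $\sigma$-field computable from the innovations. We compare two copies that are conditionally independent given this $\sigma$-field.

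At a marginal $\rho$, their squared distance $u$ satisfies $u'\le\theta u/\gamma$ for small signal strength $\gamma$, while $u=O(\gamma)$. Condition (1) says that $\theta<1$, which forces $u=0$.

### 4.4 Sampling guarantees

**Theorem 1 (Sampling below the critical temperature).** Let $0<\beta\le\sqrt2$ and $\varepsilon>0$. There are $n_0$ and a table for which Algorithm 1 satisfies

$$
\mathbb E\,W_2(q^\star,\hat q)\le\varepsilon\qquad\text{whenever } D\ge n\ge n_0 .
$$

**Theorem 2 (Prompts at every temperature).** Let $\beta>0$, $p\in(0,1)$ and $\varepsilon>0$. There are $n_0$ and a table for which Algorithm 1 with a prompt satisfies

$$
\mathbb E\,W_2\big(q^\star(\cdot\mid\mathbf Y^0),\hat q(\cdot\mid\mathbf Y^0)\big)\le\varepsilon\qquad\text{whenever } D\ge n\ge n_0 .
$$

**Theorem 3 (Uniform noising at every temperature).** Let $\beta>0$ and $\varepsilon>0$. There are $n_0$, a grid, $\eta$ and a table for which Algorithm 2 satisfies

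$$
\mathbb E\,\mathrm{KL}(q^\star\|\hat q)\le\varepsilon D\qquad\text{whenever } D\ge n\ge n_0 .
$$

With $n=n_0$, each sampler takes $O(D^2)$ operations. In contrast, for $\beta>1$ every disorder-stable algorithm that receives only $J$ has $\liminf_D\mathbb E\,W_2(q^\star,\hat q)>0$ (El Alaoui, Montanari and Sellke, 2022). Here stability means that the output law moves by $o_s(1)$ in $W_2$, as $D\to\infty$, when $J$ is replaced by $\sqrt{1-s^2}J+sJ'$ with $J'$ an independent copy.

**Corollary 1 (Unknown couplings).** Theorems 1–3 remain true when $J$ is unknown, if the learner has $\mathrm{poly}(D)$ further observations and polynomial training time.

**Remark 2 (The range of $\beta$).** The bound $\beta\le\sqrt2$ is used only to verify (1), in Lemma A.3. That lemma also gives (1) at all temperatures with $\le\frac14$ in place of $<\frac15$. We have not closed this gap.

## Appendix

Appendix A collects preliminary lemmas. Appendix B proves the planting decomposition. Appendices C and D prove Propositions 2 and 3, and Appendix E proves the sampling guarantees.

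## A. Preliminary lemmas

A *channel* observes each spin independently. We use erasures, random flips, Gaussian noise and their combinations. Let $L$ be half the log-likelihood ratio of an observation, so that $L=\pm\infty$ when the spin is revealed. For each of these channels,

$$
\mathbb P(L\in dl\mid X=x)=e^{xl}\kappa(dl),\qquad l\in\mathbb R,
$$

where $\kappa$ is an even measure of mass $|\kappa|\le1$. Combining independent channels adds the variables $L$ and convolves the measures $\kappa$. Revealing with probability $p$ has $\kappa=(1-p)\delta_0$. The Gaussian channel has $L=\Gamma_\gamma:=\gamma X+\sqrt\gamma\,G$, with $G$ standard Gaussian, and $\kappa=e^{-\gamma/2}N(0,\gamma)$.

Given a channel with output $\mathbf Y$, let $k'$ be an independent copy of $k$. Let $\mathcal B$ be generated by $\mathcal A$, $\mathbf Y$, $k'$ and $X_{k+1},\dots,X_{k+k'}$.

**Lemma A.1 (Pinning).** For independent draws $\mathbf X^1,\mathbf X^2$ from $\nu$,

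$$
\mathbb E\langle\mathbf X^1-\mathbf m,\mathbf X^2-\mathbf m\rangle^2=D^{-2}\,\mathbb E\|\mathrm{Cov}_\nu\|_F^2\le1/K+1/D .
$$

The same holds for the law of $\mathbf X$ given $\mathcal B$.

*Proof.* Revealing $X_{k+1}$ lowers the expected conditional variance of $X_D$ by at least the expected squared conditional covariance of $X_D$ and $X_{k+1}$. These decrements sum to at most one over $k\le K$. The unpinned coordinates are exchangeable after averaging over $J$, which gives the bound. For $\mathcal B$, apply the same argument to $k'$. ∎

In particular $\|\mathrm{Cov}_\nu\|=o_{\mathbb P}(D)$. So $\langle\mathbf X-\mathbf m,\mathbf m\rangle\to0$ and $|\mathbf X-\mathbf m|^2-(1-|\mathbf m|^2)\to0$ in probability.

In the scalar model, let $e_L(\gamma)=\mathbb E\operatorname{sech}^2(a+L+\Gamma_\gamma)$. This is the optimal squared error for estimating $X$ from $m$, $L$ and $\Gamma_\gamma$. Write $e$ when $L=0$, and put $e_*=e(0)=\mathbb E\chi$. We will meet the equation

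$$
s=e_*-e_L(\beta^2s),\qquad s\ge0 . \tag{2}
$$

**Lemma A.2.** If $\rho\in\mathcal U$, then $e$ is convex and

$$
-e_L'(\gamma)=\mathbb E\operatorname{sech}^4(a+L+\Gamma_\gamma)\le|\kappa|\,e^{-\gamma/2}\,\mathbb E\chi^2 .
$$

If $\rho\in\mathcal R$, then (2) has a unique solution $s_L(\rho)$. It is continuous in $\rho\in\mathcal R$ and in the strength of any Gaussian part of $L$.

*Proof.* As $\gamma$ grows, the posterior mean $m_\gamma$ is a martingale with quadratic variation $(1-m_\gamma^2)^2d\gamma$. This gives the derivative.

Let $f(da)=\mathbb P(a\in da)/\cosh a$. The finite part of the joint law of $(a,L)$ is $\cosh(a+l)f(da)\kappa(dl)$. Since $f$ and $\operatorname{sech}^3$ are symmetric unimodal,

$$
\mathbb E\operatorname{sech}^4(a+L)=\iint\operatorname{sech}^3(a+l)\,f(da)\kappa(dl)\le|\kappa|\int\operatorname{sech}^3\,df=|\kappa|\,\mathbb E\chi^2 .
$$

Apply this to the channel $L+\Gamma_\gamma$ to get the bound. Gaussian convolution preserves symmetric unimodality, so the law of $\tanh(a+\Gamma_\gamma)$ is again in $\mathcal U$. The same inequality then shows that $-e'$ is nonincreasing.

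For $\rho\in\mathcal R$, the function $s-e_*+e_L(\beta^2s)$ is therefore strictly increasing. It is nonpositive at $0$ and nonnegative at $e_*$. Continuity follows from uniqueness. ∎

**Lemma A.3.** Every $\rho\in\mathcal U$ satisfies $\mathbb E[m^2\chi^2]\le\frac14\mathbb E\chi^2$. If also $\mathbb E\chi^2\ge\frac12$, then (1) holds. In particular, (1) holds for every marginal $\rho\in\mathcal R$ when $\beta\le\sqrt2$.

*Proof.* Put $m=\sin\phi$, so that $\chi=\cos^2\phi$ and $\cosh a\,da=d\phi/\chi$. Then $\rho$ is a mixture of atoms at $0,\pm1$ and of measures proportional to $d\phi/\chi$ on intervals $[-\theta,\theta]$. The first claim follows from

$$
\int_0^\theta\chi(1-4m^2)\,d\phi=\tfrac14\sin2\theta\,(1+\cos2\theta)\ge0 .
$$

For the second claim, it suffices to show $\mathbb EP>0$, where

$$
P=\chi^2(1-5m^2)-\tfrac13(2\chi^2-1)=\tfrac13(3\chi-1)(5\chi^2-3\chi-1).
$$

We have $P>0$ at $m=0,\pm1$, and

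$$
\int_0^\theta\frac P\chi\,d\phi=-\tfrac{11}{24}\theta+\tfrac1{12}\sin2\theta+\tfrac5{32}\sin4\theta+\tfrac13\tan\theta .
$$

On $(0,\pi/2)$ the integrand is first positive, then negative, then positive. The only local minimum of the integral is at $\chi=\frac13$, that is, at $\theta=\arctan\sqrt2<0.956$. Its value there is $\frac{23}{72}\sqrt2-\frac{11}{24}\arctan\sqrt2>0.01$. ∎

## B. Proof of the planting decomposition

### B.1 Removing one spin

Fix a channel, and let $\mathcal B^-$ be $\mathcal B$ without the observation $Y_D$. Define $s_D$, $a_D$ and $b_D$ by

$$
s_D=\big|\mathbb E[\mathbf X\mid\mathcal B]-\mathbf m\big|^2,\qquad\tanh a_D=m_D,\qquad\tanh b_D=\mathbb E[X_D\mid\mathcal B^-].
$$

**Lemma B.1.** The sequence $(\rho_D,s_D,a_D,b_D)$ is tight. Let $(\rho,s,a,b)$ be a subsequential limit in law. Given $(\rho,s)$, the pair $(a,b)$ is distributed as $(a,a+\Gamma_{\beta^2s})$ in the scalar model for $\rho$. Almost surely, $\rho\in\mathcal U$ and $s$ solves (2).

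*Proof.* Let $\mathbf g=\beta(J_{Dj})_{j<D}$, and let $\mathbf x$ be the first $D-1$ spins. Let $Q$ be the law under which $\mathbf x$ is drawn from the Gibbs measure with spin $D$ deleted. The matrix $J$, the pins and the channel are generated as before. Under $Q$, the vector $\mathbf g\sim N(0,\beta^2I/D)$ is independent of everything else, and Lemma A.1 applies.

The true law has density

$$
\frac{\cosh(\mathbf g^\top\mathbf x)}{\Xi},\qquad\Xi=Q[\cosh(\mathbf g^\top\mathbf x)\mid J]\ge1,
$$

with respect to $Q$. This density is bounded in every $L^p(Q)$, so convergence in $Q$-probability implies convergence in probability.

Let $\mathbf m^-$ and $\tilde{\mathbf m}^-$ be the $Q$-means of $\mathbf x$ given $\mathcal A$ and $\mathcal B^-$. Neither depends on $\mathbf g$. Put $\mathbf v=\tilde{\mathbf m}^--\mathbf m^-$ and $s^-=|\mathbf v|^2$, and let $\rho^-$ be the empirical law of $\mathbf m^-$. Put $a^-=\mathbf g^\top\mathbf m^-$ and $b^-=\mathbf g^\top\tilde{\mathbf m}^-$.

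*Step 1: the field on the last spin.* Let $\mathcal C$ be $\mathcal A$ or $\mathcal B^-$, with corresponding mean $\mathbf w$, and fix $\theta\in\mathbb R$. The variable

$$
Q\big[\exp\{\theta\,\mathbf g^\top(\mathbf x-\mathbf w)-\theta^2\beta^2|\mathbf x-\mathbf w|^2/2\}\mid\mathcal C\big]
$$

has mean one. Its second moment is $Q\exp\{\theta^2\beta^2\langle\mathbf x-\mathbf w,\mathbf x'-\mathbf w\rangle\}$, where $\mathbf x'$ is a conditionally independent copy of $\mathbf x$. This tends to one by Lemma A.1. Hence

$$
Q[e^{\theta\mathbf g^\top\mathbf x}\mid\mathcal C]=\exp\{\theta\,\mathbf g^\top\mathbf w+\theta^2\beta^2(1-|\mathbf w|^2)/2\}\,(1+o_Q(1)). \tag{3}
$$

Taking $\theta=\pm1$ gives $a_D-a^-\to0$ and $b_D-b^-\to0$. This proves tightness.

*Step 2: the other spins.* The true law of $\mathbf x$ given $\mathcal A$, or given $\mathcal B$, is a mixture of the two tilts of $Q(\cdot\mid\mathcal C)$ by $e^{\pm\mathbf g^\top\mathbf x}$. By (3) with $\theta=\pm2$, their densities have tight second moments. A density $\varphi$ moves the mean by at most $(\|\mathrm{Cov}\|\,Q[\varphi^2\mid\mathcal C]/D)^{1/2}$, by Cauchy–Schwarz. This tends to zero by Lemma A.1. So $d(\rho_D,\rho^-)\to0$ and $s_D-s^-\to0$.

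*Step 3: averaging over the observations.* Let $F$ be Lipschitz with compact support. By (3), uniform integrability and $|\tilde{\mathbf m}^-|^2=|\mathbf m^-|^2+s^-+o_Q(1)$,

$$
\mathbb EF(\rho_D,s_D,a_D,b_D)=Q\Big[F(\rho^-,s^-,a^-,b^-)\cosh(b^-)\,\frac{e^{\beta^2(1-|\mathbf m^-|^2-s^-)/2}}{\Xi}\Big]+o(1).
$$

In $b^-=a^-+\mathbf g^\top\mathbf v$, we may replace $\mathbf g^\top\mathbf v$ by $\beta\sqrt{s^-}\,G$ for an independent standard Gaussian $G$. Indeed, $\Xi\ge1$ is $\mathcal A$-measurable. So it suffices that the difference of the two numerators has conditional mean, given $\mathcal A$, tending to zero in $L^2(Q)$.

The square of this conditional mean is an average over two conditionally independent copies $\mathbf v,\mathbf v'$. By Lemma A.1 and Jensen's inequality, $\mathbf m^-,\mathbf v,\mathbf v'$ are asymptotically orthogonal. Integrate over $\mathbf g$ first. The three projections of $\mathbf g$ are asymptotically independent Gaussians, so the average tends to zero.

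Now $e^{-\gamma/2}\cosh(a+\sqrt\gamma G)/\cosh a$ is the density that changes $\sqrt\gamma G$ into $\Gamma_\gamma$, given $a$. Writing $\bar F(\rho,s,a)=\mathbb E[F(\rho,s,a,a+\Gamma_{\beta^2s})\mid a]$, we obtain

$$
\mathbb EF(\rho_D,s_D,a_D,b_D)=Q\Big[\bar F(\rho^-,s^-,a^-)\cosh(a^-)\,\frac{e^{\beta^2(1-|\mathbf m^-|^2)/2}}{\Xi}\Big]+o(1). \tag{4}
$$

By tightness and uniform integrability, (4) extends to all bounded continuous $F$. Comparing $F$ with $\bar F$ gives the stated law of $b$ given $(\rho,s,a)$.

*Step 4: the law of $a$.* The coordinates beyond $2K$ are exchangeable, so $\tanh a$ has law $\rho$ given $(\rho,s)$. As a function of $\mathbf g$, $1/\Xi$ is even and log-concave. By Prékopa's theorem, the law of $a^-$ weighted by $1/\Xi$ is even and log-concave once everything except $\mathbf g$ is fixed.

So (4) shows that $\mathbb E[F_0(\rho,s);a\in da]/\cosh a$ is symmetric unimodal for every continuous $F_0\ge0$. This property is described by countably many linear inequalities. Hence $\rho\in\mathcal U$ almost surely.

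Finally, $\mathbb E[X_D\mid\mathcal B]=\tanh(b_D+L_D)$, where $L_D$ comes from $Y_D$. Exchangeability and Step 2 give

$$
s=\mathbb E\big[(\tanh(b+L)-\tanh a)^2\mid\rho,s\big],
$$

which is (2). ∎

### B.2 Entropy and energy

Let $H(\nu)$ be the entropy of $\nu$, and define

$$
\Delta=\frac1D\Big(\sum_i\mathsf h(m_i)-H(\nu)\Big)-\frac\beta2\,\mathbb E_\nu\langle\mathbf X-\mathbf m,J(\mathbf X-\mathbf m)\rangle+\frac{\beta^2}4(1-|\mathbf m|^2)^2 .
$$

Thus $\Delta$ is the TAP free energy at $\mathbf m$ minus the free energy of $\nu$, per spin.

**Lemma B.2.** Along any subsequence on which $\rho_D$ converges in law to $\rho$,

$$
\limsup\mathbb E\Delta\le-\mathbb E\Lambda(\rho),\qquad\Lambda(\rho)=\frac12\int_0^{\beta^2e_*}\big(e_*-\gamma/\beta^2-e(\gamma)\big)_+\,d\gamma .
$$

*Proof. Energy.* Take the channel that reveals every spin. Then $s=e_*$, and $b_D=\mathbf g^\top\mathbf x$ is uniformly integrable. By exchangeability and Lemma B.1,

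$$
\frac\beta2\,\mathbb E\langle\mathbf X-\mathbf m,J(\mathbf X-\mathbf m)\rangle=\frac12\,\mathbb E[(\tanh b_D-\tanh a_D)\,b_D]+o(1)\to\frac{\beta^2}2\,\mathbb Ee_*^2 .
$$

*Entropy.* Take the channel that reveals each spin with probability $p\in(0,1)$. The chain rule in a random order expresses $H(\nu)$ as the integral over $p$ of $\sum_iH_\nu(X_i\mid\mathbf Y_{-i})$. Further pins only lower these entropies. Hence

$$
\mathbb EH(\nu)/D\ge\int_0^1\mathbb E\,\mathsf h(\tanh b_D)\,dp-o(1).
$$

The limit $\rho$ has no mass at $\pm1$, by tightness of $a_D$, so $e_*>0$. With $\gamma=\beta^2s$, equation (2) reads

$$
(1-p)e(\gamma)-e_*+\gamma/\beta^2=0 .
$$

The left side is convex in $\gamma$, negative at $0$, and nonnegative at $\beta^2e_*$. So it has a unique root $\gamma(p)$. For $\gamma<\beta^2e_*$, the set $\{p:\gamma(p)>\gamma\}$ has measure $\min\{1,(e_*-\gamma/\beta^2)/e(\gamma)\}$.

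The function $h(\gamma)=\mathbb E\,\mathsf h(\tanh(a+\Gamma_\gamma))$ satisfies $h'=-e/2$ (Guo, Shamai and Verdú, 2005). Therefore

$$
\int_0^1h(\gamma(p))\,dp=h(0)-\frac12\int_0^{\beta^2e_*}\min\{e(\gamma),e_*-\gamma/\beta^2\}\,d\gamma=h(0)-\frac{\beta^2e_*^2}4+\Lambda(\rho).
$$

Apply Lemma B.1 for each $p$, use dominated convergence, and substitute in $\Delta$. ∎

### B.3 Proof of Proposition 1

Let $S=\frac\beta D\sum_a\mathbf U^a(\mathbf U^a)^\top$ and $\mathcal S=(\bar{\mathbf m},\mathbf X^1,\dots,\mathbf X^r)$. Let $\mathcal D$ be the expected relative entropy of the law of $J$ given $\mathcal S$, with respect to the GOE law shifted by $S$. The GOE density is proportional to $\exp(-D\|J\|_F^2/4)$. So, with $I$ denoting mutual information,

$$
\frac{\mathcal D}D=\frac{I(J;\mathcal S)}D-\frac\beta2\sum_a\mathbb E\langle\mathbf U^a,J\mathbf U^a\rangle+\frac{\beta^2}4\sum_{a,b}\mathbb E\langle\mathbf U^a,\mathbf U^b\rangle^2 .
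$$

We bound the three terms in turn.

First, encode $\bar{\mathbf m}$ with $D\log2r$ nats, and encode each $\mathbf X^a$ using the product law with mean $\bar{\mathbf m}$. Rounding costs at most $(m_i-\bar m_i)^2/(1-\bar m_i^2)\le1/r$ per spin. Since $H(\mathcal S\mid J)\ge r\,\mathbb EH(\nu)$,

$$
I(J;\mathcal S)\le D\log2r+D+r\,\mathbb E\Big[\sum_i\mathsf h(m_i)-H(\nu)\Big].
$$

Second, replacing $\bar{\mathbf m}$ by $\mathbf m$ changes each $\mathbb E\langle\mathbf U^a,J\mathbf U^a\rangle$ by $O(r^{-2})$.

Third, Lemma A.1 gives

$$
\langle\mathbf U^a,\mathbf U^b\rangle=(1-|\mathbf m|^2)\mathbf 1\{a=b\}+O(r^{-2})+o_{\mathbb P}(1). \tag{5}
$$

Together these give

$$
0\le\mathcal D/D\le r\,\mathbb E\Delta+C\log r+o(1).
$$

Since $r$ is arbitrary, $\liminf\mathbb E\Delta\ge0$. Lemma B.2 now shows that $\mathbb E\Delta\to0$, and that every limit $\rho$ has $\Lambda(\rho)=0$ almost surely. This forces $e'(0)\ge-1/\beta^2$, which is Plefka's condition. With Lemma B.1, this proves (i).

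We also get $\limsup\mathcal D/D\le C\log r$. Talagrand's (1996) inequality says that a law with relative entropy $\mathcal D$ with respect to the GOE law can be coupled to it with expected squared Frobenius distance at most $4\mathcal D/D$. Apply it to $J-S$, conditionally on $\mathcal S$. The coupled matrix $W$ is GOE for every value of $\mathcal S$, which proves (ii). ∎

## C. Proofs for score approximation

### C.1 The limiting operator

Fix $\rho\in\mathcal R$. On one probability space take the scalar model $(m,X)$, independent channel noise $\xi$, and an independent sequence of standard Gaussians. Call $f$ *centered* if $\mathbb E[f\mid m]=0$, and let $L^2_0$ be the space of centered square-integrable variables. All $\sigma$-fields are completed.

Fix a linear isometry $\mathcal W$ from $L_0^2$ into the closed span of the Gaussian sequence. The family $(\mathcal Wf)$ is Gaussian, has the same covariances as $(f)$, and is independent of $(m,X,\xi)$. Define the bounded self-adjoint operator

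$$
\mathcal Jf=\mathcal Wf+\mathcal W^*f+\beta\,\mathbb E[Xf]\,(X-m),\qquad f\in L_0^2 .
$$

The following fact will be used repeatedly. For a closed subspace $\mathcal L\subseteq L_0^2$,

$$
f\text{ is measurable with respect to }(m,X,\xi,\mathcal W\mathcal L)\quad\Longrightarrow\quad\mathcal W^*f\in\mathcal L . \tag{6}
$$

This holds because $f$ is then independent of $\mathcal Wg$ for every $g\perp\mathcal L$.

A *program* is a finite sequence of variables. Each is $m$, $X$, a coordinate of $\xi$, a Lipschitz function of earlier variables, or $\mathcal Jv$ for an earlier centered variable $v$. We call such a $v$ a *query*. Running the program on the corresponding vectors, with $J$ in place of $\mathcal J$, gives a vector $\mathbf f$ for each variable $f$.

By (6), each program variable is a Lipschitz function of $m$, $X$, and finitely many coordinates of $\xi$ and Gaussians. So $\mathbb E[f\mid m]$ is a Lipschitz function of $m$, and a program can subtract it.

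**Lemma C.1 (Transfer).** Every program variable satisfies $\|\mathbf f\|_D\preceq\|f\|$.

*Proof.* Run the program $r$ times, on the replicas of Proposition 1 and with independent noise. Call the outputs $\mathbf f^1,\dots,\mathbf f^r$. Put $\delta=d(\rho_D,\rho)+1/r$.

*Step 1: comparison inputs.* Let $\pi_\rho$ be the law of $m\sim\rho$ together with $r$ conditionally independent spins of mean $m$. For bounded $\phi$ and nonempty $A\subseteq\{1,\dots,r\}$, Lemma A.1 gives

$$
D^{-1}\sum_i\phi(m_i)\prod_{a\in A}(X_i^a-m_i)\to0\quad\text{in }L^2 .
$$

So the empirical law of $(m_i,X_i^1,\dots,X_i^r)$ is asymptotically $\pi_{\rho_D}$. It follows that the empirical law of $(\bar m_i,X_i^1,\dots,X_i^r)$ can be transported to $\pi_\rho$ at cost at most $2\delta+o_{\mathbb P}(1)$, for the cost function $|m-m'|+r^{-1}\sum_a|x^a-x'^a|$.

Apply an optimal transport kernel independently at each site. This gives vectors $\mathbf m^\circ$ and $\mathbf X^{\circ a}$ that are independent of $W$. Their empirical law converges to $\pi_\rho$, and

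$$
|\mathbf m^\circ-\mathbf m|^2+r^{-1}\sum_a|\mathbf X^{\circ a}-\mathbf X^a|^2\le C\delta+o_{\mathbb P}(1).
$$

Let $S^\circ$ be the sum of spikes formed from $\mathbf X^{\circ a}-\mathbf m^\circ$. By (5) and its analogue for these vectors, both families have bounded Gram matrices. Hence $\|S-S^\circ\|_F^2\le Cr\delta+o_{\mathbb P}(1)$. So $E'=J-W-S^\circ$ satisfies

$$
\|E'\|_F^2\le2\|E\|_F^2+Cr\delta+o_{\mathbb P}(1).
$$

*Step 2: state evolution.* Run the $r$ programs on the comparison inputs, with the matrix $W+S^\circ$. The joint empirical law of all vectors converges in probability, together with second moments. The limit is obtained by replacing $W$ with $\mathcal W+\mathcal W^*$, on the scalar model with $r$ spins.

This is the Gaussian conditioning argument of Bolthausen (2014) and Bayati and Montanari (2011), which we recall. By linearity and $\|W\|\le3$, we may take the queries $v_1,v_2,\dots$ to be orthonormal in the limit. Given the past,

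$$
W\mathbf v_l=\sum_{j<l}\langle\mathbf v_l,W\mathbf v_j\rangle\,\mathbf v_j+\mathbf G+o_{\mathbb P}(1),
$$

where $\mathbf G$ is a fresh standard Gaussian vector. By induction and (6), the coefficients converge to $\mathbb E[v_l\,\mathcal Wv_j]$. So the sum corresponds to $\mathcal W^*v_l$.

In this limit, the $r$ runs are conditionally independent given $m$, and each has the law of the original program. This follows by induction over the steps. Centered queries from different runs are orthogonal, so they receive independent Gaussians, and each is orthogonal to the spikes of the other runs. In particular, the $r$ copies $\mathbf v^{\circ a}$ of any query are asymptotically orthogonal. Therefore

$$
\sum_a|E'\mathbf v^{\circ a}|^2\le(C+o_{\mathbb P}(1))\,\|E'\|_F^2 .
$$

*Step 3: comparison.* At each multiplication,

$$
|J\mathbf v^a-(W+S^\circ)\mathbf v^{\circ a}|\le3|\mathbf v^a-\mathbf v^{\circ a}|+|E'\mathbf v^{\circ a}| .
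$$

Induction over the steps gives

$$
\Big(\frac1r\sum_a|\mathbf f^a|^2\Big)^{1/2}\le\|f\|+C\big(\delta+\|E\|_F^2/r\big)^{1/2}+o_{\mathbb P}(1).
$$

Given $\mathcal A$, the runs are independent and identically distributed, and $|\mathbf f^a|$ has a bounded fourth moment when $\|J\|\le3$. So the average on the left is within $O_{\mathbb P}(r^{-1/2})$ of $\|\mathbf f\|_D^2$. Since $r$ is arbitrary and $\limsup\mathbb E\|E\|_F^2\le C\log r$,

$$
\|\mathbf f\|_D\le\|f\|+C\,d(\rho_D,\rho)^{1/2}+o_{\mathbb P}(1). \qquad∎
$$

### C.2 What networks can compute

A random vector $\mathbf u$ *$\varepsilon$-tracks* $f\in L^2$ if some program variable $g$ satisfies $\|f-g\|\le\varepsilon$ and $\|\mathbf u-\mathbf g\|_D\preceq\varepsilon$. It *tracks* $f$ if this holds for every $\varepsilon>0$. By Lemma C.1, if $\mathbf u$ and $\mathbf u'$ $\varepsilon$-track $f$ and $f'$, then

$$
\|\mathbf u-\mathbf u'\|_D\preceq\|f-f'\|+4\varepsilon . \tag{7}
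$$

Let $\mathcal I$ be a family of variables containing $m$. Write $\sigma\langle\mathcal I\rangle$ for the smallest $\sigma$-field $\mathcal H$ that makes $\mathcal I$ measurable and satisfies $\mathcal JL_0^2(\mathcal H)\subseteq L_0^2(\mathcal H)$.

**Lemma C.2.** Suppose each variable in $\mathcal I$ is tracked by a given vector. For every $f\in L^2(\sigma\langle\mathcal I\rangle)$ and $\varepsilon>0$, some network applied to finitely many of these vectors $\varepsilon$-tracks $f$.

*Proof.* Consider the class of $f$ for which the conclusion holds for every $\varepsilon$. It contains $\mathcal I$, is closed in $L^2$, and is closed under ReLU networks of finitely many variables. So it is the $L^2$ space of a $\sigma$-field.

Let $f$ be centered, and let $\mathbf u$ $\varepsilon$-track $f$ through $g$. Then $c=\mathbb E[g\mid m]$ is a program variable with $\|c\|\le\varepsilon$, and $\mathcal J(g-c)$ is a program variable. By Lemma C.1 and $\|J\|\le3$, the vector $J\mathbf u$ $C\varepsilon$-tracks $\mathcal Jf$. So the class is also closed under $\mathcal J$. ∎

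For centered $f$, put $\mathcal Of=\mathcal Wf+\beta\,\mathbb E[Xf]\,X$.

**Lemma C.3.** Let $Y$ be the output of a channel, with half log-likelihood ratio $L$. Let $\mathcal G=\sigma\langle m,Y\rangle$ and $m^Y=\mathbb E[X\mid\mathcal G]$. Then $\mathcal G$ is generated by $m$, $Y$ and $\mathcal OL_0^2(\mathcal G)$, and

$$
m^Y=\tanh\big(a+L+\beta\,\mathcal O(m^Y-m)\big),\qquad\|m^Y-m\|^2=s_L(\rho). \tag{8}
$$

Moreover, $\mathbf m^Y=\mathbb E[\mathbf X\mid\mathcal A,\mathbf Y]$ tracks $m^Y$.

*Proof.* Let $\mathcal H_0=\sigma(m,Y)$, and let $\mathcal H_{l+1}$ be generated by $\mathcal H_0$ and $\mathcal OL_0^2(\mathcal H_l)$. For $f\in L_0^2(\mathcal H_l)$, (6) gives $\mathcal W^*f\in L_0^2(\mathcal H_{l-1})$, read as zero when $l=0$. Since

$$
\mathcal Jf=\mathcal Of+\mathcal W^*f-\beta\,\mathbb E[Xf]\,m,
$$

induction shows that $\bigvee_l\mathcal H_l=\mathcal G$. This proves the first claim.

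Put $w=m^Y-m$ and $s=\|w\|^2$. For $f\in L_0^2(\mathcal G)$, we have $\mathcal Of=\mathcal Wf+\beta\,\mathbb E[wf]\,X$. This family is an observation of $X$ in Gaussian noise independent of $(m,X,Y)$. Its half log-likelihood ratio is $\beta\mathcal Ow$, which has the form $\Gamma_{\beta^2s}$. This gives the formula for $m^Y$ and shows that $s$ solves (2). Lemma A.2 completes the proof of (8).

By Lemma C.2, choose a network $\mathbf u=\Phi(\mathbf m,\mathbf Y)$ that $\varepsilon$-tracks $m^Y$. By (7),

$$
\|\mathbf u-\mathbf X\|_D\preceq(e_*-s_L(\rho))^{1/2}+4\varepsilon .
$$

Conditioning on more information lowers the optimal error, so

$$
\|\mathbf m^Y-\mathbf X\|_D^2\ge1-|\mathbf m|^2-\mathbb E[s_D\mid\mathcal A].
$$

By Lemma B.1 and Proposition 1(i), every limit $(\rho',s')$ of $(\rho_D,s_D)$ has $\rho'\in\mathcal R$ and $s'=s_L(\rho')$. By continuity of $s_L$, the distance of the right side from $e_*-s_L(\rho)$ is $\preceq0$. Finally,

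$$
\|\mathbf u-\mathbf m^Y\|_D^2=\|\mathbf u-\mathbf X\|_D^2-\|\mathbf m^Y-\mathbf X\|_D^2\preceq C\varepsilon .
$$

Since $\varepsilon$ is arbitrary, $\mathbf m^Y$ tracks $m^Y$. ∎

*Proof of Proposition 2.* Apply Lemmas C.2 and C.3 to the flip channel, and use (7). ∎

## D. Proof of generation from noise

In the scalar model, let $Y^0$ be the prompt. Let $Y_t=tX+Z_t$ for $t\le T$, where $Z$ is a Brownian motion. Put

$$
\mathcal G_t=\sigma\langle m,Y^0,(Y_r)_{r\le t}\rangle,\qquad m_t=\mathbb E[X\mid\mathcal G_t],\qquad\chi_t=1-m_t^2,\qquad s_t=\|m_t-m_0\|^2 .
$$

Lemma C.3 applies at each $t$, because $(Y^0,Y_t)$ is sufficient for the observed path. By Lemma A.2, $s_t$ is continuous. With $\gamma_t=t+\beta^2s_t$, the same lemma gives

$$
\lambda_t:=\beta^2\,\mathbb E\chi_t^2\le(1-p)\,e^{-\gamma_t/2}\,\beta^2\,\mathbb E\chi^2 . \tag{9}
$$

### D.1 Innovations

Let $\mathcal K=L^2(\mathcal G_T)\ominus L^2(\mathcal G_0)$. The operator $\mathcal J$ is self-adjoint and preserves $L_0^2(\mathcal G_T)$ and $L_0^2(\mathcal G_0)$, so it preserves $\mathcal K$.

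For $f\in\mathcal K$, put $f_t=\mathbb E[f\mid\mathcal G_t]$ and $c_f(t)=\mathbb E[m_tf]$. The function $c_f$ vanishes at $0$. It is continuous and of finite variation, since $|c_f(t)-c_f(r)|\le\|m_t-m_r\|\,\|f_t-f_r\|$. Define

$$
B_t=Y_t-\int_0^tm_r\,dr,\qquad\mathcal Vf=\mathcal Of-\beta\int_0^Tm_r\,dc_f(r).
$$

**Lemma D.1.** For $f\in\mathcal K$ and a step function $\phi$, the process $I_t=\int_0^t\phi\,dB+\mathcal Vf_t$ is adapted to $(\mathcal G_t)$. The increment $I_T-I_t$ is independent of $\mathcal G_t$, and is centered Gaussian with variance $\int_t^T\phi^2+\|f-f_t\|^2$. Moreover, $\mathcal J=\mathcal V+\mathcal V^*$ on $\mathcal K$.

*Proof.* Adaptedness follows from Lemma C.3. Write

$$
I_t=N_t+\int_0^t(X-m_r)\,dC_r,\qquad N_t=\int_0^t\phi\,dZ+\mathcal Wf_t,\qquad C_t=\int_0^t\phi+\beta c_f(t).
$$

For $t'>t$, the difference $f_{t'}-f_t$ is orthogonal to $L_0^2(\mathcal G_t)$. So $N_{t'}-N_t$ is independent of $\mathcal G_t$ and $X$ jointly.

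Let $v_t=\mathrm{Var}(N_t)$. Over a short interval $[t,t']$, the process $\exp(iI_t+v_t/2)$ is multiplied by

$$
e^{i(N_{t'}-N_t)+(v_{t'}-v_t)/2}\,\big\{1+i(X-m_t)(C_{t'}-C_t)\big\}
$$

plus a remainder. In $L^1$, the remainder is $o(1)$ times the variation of $C$ on the interval, uniformly in $t$. The displayed factor has conditional mean one given $\mathcal G_t$. Refining the partition shows that $\exp(iI_t+v_t/2)$ is a martingale. Scaling $(\phi,f)$ gives the conditional characteristic function, and hence the stated law.

In particular, $\mathcal V$ is an isometry of $\mathcal K$ into itself. For $f,g\in\mathcal K$,

$$
\mathbb E[g\,\mathcal Vf]=\mathbb E[g\,\mathcal Wf]+\beta\int_0^T(c_g(T)-c_g(r))\,dc_f(r).
$$

Add the same identity with $f$ and $g$ exchanged. After integration by parts, the two integrals sum to $c_f(T)c_g(T)$. The total is therefore $\mathbb E[g\,\mathcal Jf]$. ∎

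Thus $B$ and $(\mathcal Vf)_{f\in\mathcal K}$ are independent Gaussian families, jointly independent of $\mathcal G_0$.

### D.2 The innovations determine the sample

**Lemma D.2.** Under the assumptions of Proposition 3, $m_T$ is measurable with respect to $\sigma\langle m,Y^0,B\rangle$.

*Proof. Step 1: a computable $\sigma$-field.* Let $\mathcal F^0$ be generated by $\mathcal G_0$ and $B$. Recursively, put $\mathcal L^l=\mathcal K\cap L^2(\mathcal F^l)$, and let $\mathcal F^{l+1}$ be generated by $\mathcal F^0$ and $\mathcal V\mathcal L^l$. Let $\mathcal F=\bigvee_l\mathcal F^l$ and $\mathcal L=\mathcal K\cap L^2(\mathcal F)$.

As in (6), $\mathcal V^*\mathcal L^l\subseteq\mathcal L^{l-1}$, with $\mathcal L^{-1}=\{0\}$. Since $\mathcal V=\mathcal J-\mathcal V^*$, induction gives $\mathcal F\subseteq\sigma\langle m,Y^0,B\rangle$.

Each $\mathcal L^l$ is stable under $\mathbb E[\cdot\mid\mathcal G_t]$. Indeed, suppose this holds for $\mathcal L^{l-1}$. By Lemma D.1, $\mathcal F^l$ is then generated by a sub-$\sigma$-field of $\mathcal G_t$ and a $\sigma$-field independent of $\mathcal G_t$, which gives the claim. So the projection onto $\mathcal L$ commutes with conditioning on $\mathcal G_t$.

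It follows that $\bar m_t=\mathbb E[m_t\mid\mathcal F]$ and $w_t=m_t-\bar m_t$ are $(\mathcal G_t)$-martingales, with $\bar m_t-m_0\in\mathcal L$ and $w_t\perp\mathcal L$. The function $u_t=\|w_t\|^2$ is continuous and nondecreasing, and $u_t\le s_t\le\gamma_t/\beta^2$. We must show that $u\equiv0$.

*Step 2: two copies.* For $f=m_t-m_0$, we have $c_f(r)=s_{\min(r,t)}$. So (8) gives $m_t=\tanh A_t$, where

$$
A_t=A_0+\int_0^t\tanh A_r\,d\gamma_r+M_t,\qquad M_t=B_t+\beta\mathcal V(\bar m_t-m_0)+\beta\mathcal Vw_t . \tag{10}
$$

The process $M$ is a Gaussian martingale with variance $\gamma_t$. By Itô's formula, $dm_t=\chi_t\,dM_t$. This equation also covers the case $A_0=\pm\infty$, and it has a unique strong solution.

The first two terms of $M$ are $\mathcal F$-measurable, and the third is independent of $\mathcal F$. Replace the third by an independent copy to obtain $M'$, and let $m'$ be the corresponding solution, with $A'$ and $\chi'$ defined from it. Then $(m_t)$ and $(m'_t)$ are conditionally independent and identically distributed given $\mathcal F$. Hence $\mathbb E(m_t-m_t')^2=2u_t$.

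The covariation of $M$ and $M'$ is $\gamma_t-\beta^2u_t$. Itô's isometry gives

$$
2\,du_t=\mathbb E(\chi_t-\chi_t')^2\,d\gamma_t+2\beta^2\,\mathbb E[\chi_t\chi_t']\,du_t .
$$

By Cauchy–Schwarz,

$$
2(1-\lambda_t)\,du_t\le\mathbb E(\chi_t-\chi_t')^2\,d\gamma_t\le8u_t\,d\gamma_t . \tag{11}
$$

If $p>0$ or $\rho$ is not marginal, then (9) bounds $1-\lambda_t$ away from zero. Gronwall's inequality gives $u\equiv0$.

*Step 3: the marginal case.* Let $p=0$ and $\lambda_0=1$, so that $m_0=m$ and $A_0=a$. Itô's formula gives, as $t\downarrow0$,

$$
1-\lambda_t=\big(\beta^2\,\mathbb E[(2-6m^2)\chi^2]+o(1)\big)\,\gamma_t .
$$

The variable $M_t-M_t'$ is Gaussian with variance $2\beta^2u_t$ and is independent of $a$. Gronwall's inequality in (10) gives the $L^4$ bounds

$$
\|A_t-a\|_4\le C\sqrt{\gamma_t},\qquad\|A_t-A_t'-(M_t-M_t')\|_4\le C\gamma_t\sqrt{u_t}.
$$

The function $\operatorname{sech}^2$ has derivative $-2m\chi$ at $a$, and its second derivative is bounded. Hence

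$$
\|\chi_t-\chi_t'+2m\chi\,(M_t-M_t')\|\le C\sqrt{\gamma_tu_t}.
$$

This also holds trivially where $a=\pm\infty$. Therefore

$$
\mathbb E(\chi_t-\chi_t')^2\le\big(8\beta^2\,\mathbb E[m^2\chi^2]+o(1)\big)\,u_t .
$$

Substituting in (11),

$$
du_t\le\Big(\frac{4\,\mathbb E[m^2\chi^2]}{\mathbb E[(2-6m^2)\chi^2]}+o(1)\Big)\frac{u_t}{\gamma_t}\,d\gamma_t .
$$

Condition (1) says that the denominator is positive and the ratio is less than one. So for some $\theta<1$, the function $u_t/\gamma_t^\theta$ is nonincreasing near zero. It tends to zero as $t\downarrow0$, because $u_t\le\gamma_t/\beta^2$. Thus $u$ vanishes near zero. Away from zero, (9), (11) and Gronwall's inequality finish the proof. ∎

### D.3 Proof of Proposition 3

Let $\mathbf Y_t=t\mathbf X+\mathbf Z_t$, where $\mathbf Z$ is a standard Brownian motion in $\mathbb R^D$. Put

$$
\mathbf m_t=\mathbb E[\mathbf X\mid\mathcal A,\mathbf Y^0,\mathbf Y_t],\qquad\mathbf B_t=\mathbf Y_t-\int_0^t\mathbf m_r\,dr .
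$$

Given $(\mathcal A,\mathbf Y^0)$, the process $\mathbf B$ is a standard Brownian motion. This is the classical innovation theorem (Liptser and Shiryaev, 2001).

By Lemma C.3, $\mathbf m_t$ tracks $m_t$ for each $t$. Both are martingales with norm at most one. So a Riemann sum with mesh $h$ approximates either integral up to time $t$ within $\sqrt{th}$. Hence $\mathbf B_t$ tracks $B_t$.

By Lemmas D.2 and C.2, a network applied to $\mathbf m$, $\mathbf Y^0$ and finitely many $\mathbf B_t$ $\varepsilon$-tracks $m_T$. These values of $\mathbf B$ are linear combinations of independent standard Gaussian vectors $\mathbf G$. Also, $\|\mathbf m_T-\mathbf X\|_D\le\|\mathbf Y_T/T-\mathbf X\|_D=T^{-1/2}$. By (7),

$$
\|\Phi(\mathbf m,\mathbf Y^0,\mathbf G)-\mathbf X\|_D\preceq4\varepsilon+T^{-1/2}.
$$

Take $T$ large and rename $\varepsilon$. ∎

## E. Proofs of the sampling guarantees

**Estimation.** Let $w_z$ be the probability of the pattern $z$ under $q^\star$. Since $\mathbb E[1/(n_z+1)\mid J]\le1/((n+1)w_z)$,

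$$
\mathbb E|\hat{\mathbf m}_z-\mathbf m|^2\le C\,2^K/n\to0
$$

when $z$ is the pattern that defines $\nu$. Also, $\mathbb E\,\mathrm{TV}(\hat w,w)\le C(2^K/n)^{1/2}\to0$.

**The table.** Fix an accuracy $\varepsilon'$. For each $\rho\in\mathcal R$, the relevant proposition supplies networks and a radius $\delta(\rho)$. The probability that $d(\rho_D,\rho)\le\delta(\rho)$ while the error exceeds $2\varepsilon'$ tends to zero. Cover the compact set $\mathcal R$ by finitely many balls of radius $\delta(\rho)/4$, and let their centers form the table.

By Proposition 1(i), with probability tending to one the sampler finds a matching entry, and this entry satisfies $d(\rho_D,\rho^j)\le\delta_j$. The networks are Lipschitz, so replacing $\mathbf m$ by $\hat{\mathbf m}_z$ adds $o_{\mathbb P}(1)$ to the error.

*Proof of Theorem 1.* By Lemma A.3, Proposition 3 applies with $p=0$ to every $\rho\in\mathcal R$. Let $\hat\nu$ be the output law given $(k,z)$. Taking signs at most doubles the distance to $\mathbf X$. So Proposition 3 provides a coupling with $W_2(\nu,\hat\nu)\le4\varepsilon'+o_{\mathbb P}(1)$. Since $W_2^2$ is jointly convex and bounded by $4$,

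$$
\mathbb E\,W_2(q^\star,\hat q)^2\le\mathbb E\,W_2(\nu,\hat\nu)^2+4\,\mathbb E\,\mathrm{TV}(\hat w,w)\le16\varepsilon'^2+o(1). \qquad∎
$$

*Proof of Theorem 2.* The laws $\mathrm{Bin}(D,p)$ and $k+\mathrm{Bin}(D-k,p)$ differ by $o(1)$ in total variation. By exchangeability, we may therefore assume that the first $k$ coordinates are pinned and the others are revealed independently. Changing the prompt on the pinned coordinates changes the network's input by $o(1)$. Now apply Proposition 3 with $p>0$, and average over the choice of pins as above. ∎

*Proof of Theorem 3.* Take $t_1=\tau$, followed by steps of length $h\le1$ up to $t_M=T$. Condition on $\mathcal A$ and the data. In this proof, $\mathbf Y^{(j)}$ denotes the forward process started from $\nu$.

Let $\mathrm{TC}_j$ be the expected relative entropy of the law of $\mathbf Y^{(j-1)}$ given $\mathbf Y^{(j)}$, with respect to the product of its marginals. Algorithm 2 with the exact denoiser and $\eta=0$ samples from this product. For spins with means $u$ and $v$, the relative entropy is at most $(u-v)^2/(1-v^2)$. The chain rule and data processing therefore give

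$$
\frac{\mathrm{KL}(\nu\|\hat\nu)}D\le e^{-2T}+\frac1D\sum_j\mathrm{TC}_j+\sum_j\Big(2\eta+\frac2\eta\,\big\|\Phi_j-\mathbb E[\mathbf X\mid\mathcal A,\mathbf Y^{(j)}]\big\|_D^2\Big). \tag{12}
$$

We have $\mathrm{TC}_1\le D\,\mathsf h(e^{-\tau})$. For $j\ge2$,

$$
\mathrm{TC}_j\le\sum_iI\big(Y_i^{(j-1)};\mathbf Y_{-i}^{(j-1)}\mid\mathbf Y^{(j)}\big).
$$

Put $\omega_j=\mathbb E[X_i\mid\mathbf Y^{(j)}_{-i}]$ and $\pi=(1-e^{-h})/2$. Given $Y_i^{(j)}=y$ and the other coordinates, the probability that $Y_i^{(j-1)}\ne y$ is

$$
\frac{\pi(1-yv)}{\pi(1-yv)+(1-\pi)(1+yv)} .
$$

Here $v=e^{-t_{j-1}}\omega_{j-1}$ or $v=e^{-t_{j-1}}\omega_j$, according to the time at which the other coordinates are seen.

Since $|v|\le e^{-\tau}$, this probability is of order $h$ and is $C_\tau h$-Lipschitz in $v$. So the $i$th mutual information is at most $C_\tau h\,\mathbb E(\omega_{j-1}-\omega_j)^2$. The sequence $(\omega_j)$ is a bounded backward martingale, so $\sum_{j\ge2}\mathrm{TC}_j\le C_\tau hD$.

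Choose $T$, $\tau$, $h$, $\eta$ and $\varepsilon'$ in this order. By Proposition 2, (12) is then at most $\varepsilon/2$ with probability tending to one. In all cases $\mathrm{KL}(\nu\|\hat\nu)\le D\log(2/\eta)$, because the last step gives each spin value probability at least $\eta/2$. Finally,

$$
\mathbb E\,\mathrm{KL}(q^\star\|\hat q)\le\mathbb E\,\mathrm{KL}(\nu\|\hat\nu)+\log(n+2^K),
$$

and the last term is $o(D)$. ∎

*Proof of Corollary 1.* For fixed $\beta$, the algorithm of Chandrasekaran and Klivans (2025, Theorem 1.1) uses $\mathrm{poly}(D)$ observations and time. With probability $1-O(1/D)$, it estimates every off-diagonal entry of $J$ within $D^{-2}$. Setting the diagonal to zero gives $\|\hat J-J\|\to0$ in probability. Using $\hat J$ in place of $J$ changes the output of each network by $o_{\mathbb P}(1)$ in mean square, so the preceding proofs apply. ∎
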